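\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\var}{\operatorname{var}}
\newcommand{\Fn}{\widetilde F_n}
\newcommand{\toD}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\near}{\text{near}}
\newcommand{\far}{\text{far}}

\title{A short proof of the limit theorem for Birg\'e's\\ interval censoring estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Groeneboom and Ketelaars \cite{GK} on the asymptotic
distribution, bias and variance of Birg\'e's estimator for interval censoring, case 2, in the
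non-separated case. Given the cells in which the observation times fall, the estimator is a linear
combination of independent binomial proportions. All three assertions follow from this
representation, using only Bernstein's inequality and Lyapunov's central limit theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(X_i,T_i,U_i)$, $i=1,\dots,n$, be independent copies of a triple $(X,T,U)$. Here $X$ has an
unknown distribution function $F_0$ on $[0,1]$, and the pair $(T,U)$ is independent of $X$ and has a
density $h$ on the triangle $D=\{(t,u):0\le t\le u\le1\}$. The $X_i$ are hidden. The data consist of
the times $T_i$ and $U_i$ and the indicators
\[
\Delta_{i1}=1_{\{X_i\le T_i\}},\qquad \Delta_{i2}=1_{\{T_i<X_i\le U_i\}},\qquad
\Delta_{i3}=1_{\{X_i>U_i\}},
\]
from which $F_0$ has to be estimated. This is the model of \emph{interval censoring, case 2}; see
\cite{GW}.

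How well this can be done depends on the behavior of $h$ near the diagonal. If $U-T$ is bounded away
from zero (the \emph{separated case}), the best rate at a fixed point is $n^{-1/3}$, as it is for
current status data, which have one observation time per subject. If $h$ is positive on the diagonal
(the \emph{non-separated case}), the short observation intervals improve the rate to
$(n\log n)^{-1/3}$. Birg\'e \cite{Birge} introduced a piecewise constant estimator attaining this
rate. Groeneboom and Ketelaars \cite[Theorem 3.1]{GK} showed that it is asymptotically normal, and
that its rescaled bias and variance converge to the parameters of the normal limit. Their theorem is
the subject of the present note.

Birg\'e's estimator is a randomly weighted sum of ratios of dependent counts. The proof in \cite{GK},
the only one we know of, first studies the fluctuations of the conditional bias. It then replaces the
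random weights and denominators by deterministic ones, with the help of inverse moments of the
normalizing constant, and applies a martingale central limit theorem, for which conditional fourth
moments are computed. Convergence of the variance takes a further argument.

These steps can be avoided. On a given bin, the counts that enter the estimator come from
\emph{disjoint} subsets of $D$. If we condition on the subset in which each pair $(T_i,U_i)$ falls,
and on nothing more, the weights and denominators become constants, and the numerators become
independent binomial variables whose success probabilities are not random. We keep this conditioning
until the last step of the proof. One computation of a mean and a variance then yields both the limit
distribution and the limits of the moments.

Several ingredients are taken from \cite{GK}: the conditioning on counts to separate bias from
variance, the use of an exponential inequality for the counts, the division of the bins into near and
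far ones, and the observation that the terms based on a single observation time have negligible
variance. Conditioning on stratum sizes is a classical device in post-stratification \cite{HS,MSY},
and applying Lyapunov's theorem conditionally on the design is standard for linear estimators; see,
e.g., \cite{IW}. What we add is the use of the exact conditional independence to carry the whole
argument. No result of \cite{Birge} or \cite{GK} is used in the proof.

\section{Limit distribution of Birg\'e's estimator in the non-separated case}
\label{sec:Birge}

Fix $c>0$, and let the integers $K=K_n$ satisfy
\begin{equation}
\label{def_K}
K\sim c^{-1}\alpha_n^{-1},\qquad\text{where }\alpha_n=(n\log n)^{-1/3}.
\end{equation}
Divide $[0,1]$ into $K$ or $K+1$ consecutive bins $I_k=[t_k,t_{k+1})$, the last of which is closed.
The bins have length $1/K$, except that the first and the last may be shorter. This covers both
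partition schemes of \cite{GK}. We consider the estimator on a bin $I_j$, $j=j_n$, whose left
endpoint $t_j=t_j^{(n)}$ converges to a point $t_0\in(0,1)$.

For $k\ne j$, put $d_k=|k-j|$ and $s_k=\operatorname{sign}(k-j)$. To each such $k$ we attach two
\emph{cells} $A_k,B_k\subset D$:
\begin{equation}
\label{cells}
\begin{array}{lll}
A_k=\{(t,u)\in D:t\in I_k\},\quad & B_k=I_j\times I_k,\quad &\text{if }k>j,\\[3pt]
A_k=\{(t,u)\in D:u\in I_k\}, & B_k=I_k\times I_j, &\text{if }k<j.
\end{array}
\end{equation}
Let $N_k$ and $Q_k$ be the numbers of pairs $(T_i,U_i)$ in $A_k$ and $B_k$, respectively. An
observation in $A_k$ is called a \emph{success} if $X_i\le T_i$ (for $k>j$) or $X_i\le U_i$ (for
$k<j$). An observation in $B_k$ is a success if $T_i<X_i\le U_i$. Let $N_k'$ and $Q_k'$ be the numbers
of successes in $A_k$ and $B_k$.

\begin{definition}[Birg\'e's estimator]
For $t\in I_j$,
\begin{equation}
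\label{estimator}
\Fn(t)=\sum_{k\ne j}w_k\left\{\frac{N_k'}{N_k}-s_k\frac{Q_k'}{Q_k}\right\},
\end{equation}
where
\[
w_k=\frac{\sqrt{N_k\wedge(KQ_k)}}{(d_k+1)W}\,,\qquad
W=\sum_{k\ne j}\frac{\sqrt{N_k\wedge(KQ_k)}}{d_k+1}\,.
\]
Terms with $N_kQ_k=0$ have weight zero and are omitted. If $W=0$, we put $\Fn(t)=0$.
\end{definition}

This is Definition 3.1 of \cite{GK}, written so that both sides of $I_j$ can be treated together. In
the notation used there, our $(N_k,N_k',Q_k,Q_k')$ is $(N_k,N_k',Q_{j,k},Q_{j,k}')$ if $k>j$, and
$(M_k,M_k-M_k',Q_{k,j},Q_{k,j}')$ if $k<j$. Since the weights sum to one when $W>0$, we always have
$-1\le\Fn\le2$. If $A_k$ or $B_k$ has probability zero, then almost surely $k$ does not contribute to
(\ref{estimator}), and we disregard such $k$ throughout.

The proof rests on the following lemma.

\begin{lemma}
\label{lemma:binomial}
The cells $A_k$ and $B_k$, $k\ne j$, are pairwise disjoint. Let $\Lambda_i$ record which of them, if
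any, contains $(T_i,U_i)$, and let $\Lambda=(\Lambda_1,\dots,\Lambda_n)$. Then $N_k$, $Q_k$ and $w_k$
are functions of $\Lambda$. Conditionally on $\Lambda$, the variables $N_k'$ and $Q_k'$, $k\ne j$, are
mutually independent, with
\[
N_k'\sim\operatorname{Bin}(N_k,p_k),\qquad Q_k'\sim\operatorname{Bin}(Q_k,q_k),
\]
where the constants $p_k$ and $q_k$ are the conditional probabilities of a success, given
$(T,U)\in A_k$ and given $(T,U)\in B_k$, respectively.
\end{lemma}

The lemma also shows where the logarithm in the rate comes from. A cell $B_k$ at distance $d$ from the
diagonal holds of the order of $n/K^2$ observations, and $q_k$ is of order $d/K$. So $Q_k'/Q_k$ has a
variance of order $Kd/n$. With weights of order $1/(d\log K)$, these variances add up to the order
$K/(n\log K)$. This balances a squared bias of order $K^{-2}$ when $K^3$ is of order $n\log n$.

Let $g_1$ and $g_2$ be the densities of $T$ and $U$. We use the following conditions.
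\begin{enumerate}
\item[(C1)] The function $h$ on $D$ is continuous and positive at $(t_0,t_0)$.
\item[(C2)] The densities $g_1$ and $g_2$ are bounded, and are continuous and positive at $t_0$.
\item[(C3)] $F_0$ has a continuous derivative $f_0$ in a neighborhood of $t_0$, and $f_0(t_0)>0$.
\end{enumerate}

\begin{theorem}
\label{th:main}
Suppose that {\rm(C1)} to {\rm(C3)} and {\rm(\ref{def_K})} hold, and that $t_j\to t_0\in(0,1)$. Put
\[
a=\sqrt{h(t_0,t_0)\wedge g_1(t_0)},\qquad b=\sqrt{h(t_0,t_0)\wedge g_2(t_0)},\qquad
\sigma_0^2=\frac{3f_0(t_0)(a^2+b^2)}{c\,h(t_0,t_0)(a+b)^2}\,.
\]
Then, as $n\to\infty$:
\begin{enumerate}
\item[(i)] $\alpha_n^{-1}\bigl\{\Fn(t_j)-F_0(t_j)\bigr\}\toD
N\bigl(\tfrac12cf_0(t_0),\sigma_0^2\bigr)$;
\item[(ii)] $\alpha_n^{-1}E\bigl\{\Fn(t_j)-F_0(t_j)\bigr\}\to\tfrac12cf_0(t_0)$ \ and \
$\alpha_n^{-2}\var\bigl\{\Fn(t_j)\bigr\}\to\sigma_0^2$.
\end{enumerate}
\end{theorem}

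\begin{remark}
Theorem \ref{th:main} contains Theorem 3.1 of \cite{GK}. There $F_0$ is continuously differentiable on
$(0,1)$ with $f_0(t_0)>0$, and $h$ is continuous on $D$ and bounded away from zero on its support. Such
an $h$ is bounded and, since $D$ is connected, positive on all of $D$. Hence
$g_1(t)=\int_t^1h(t,u)\,du$ and $g_2(u)=\int_0^uh(t,u)\,dt$ are continuous on $[0,1]$ and positive on
$(0,1)$, and (C1) to (C3) hold. Away from $t_0$, our proof uses only that $F_0$ is a distribution
function. In particular, $f_0$ may be unbounded near $0$ and $1$.
\end{remark}

The proofs are given in section \ref{sec:appendix}.

\section{Summary}

Conditionally on the cells of the observation times, Birg\'e's estimator is a sum of independent terms
with explicit mean and variance. This gives the limit distribution and the limits of the bias and
variance in the non-separated case in one argument, and smoothness of $F_0$ and $h$ is needed only at
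the point of estimation. The separated case and the conjectures on maximum likelihood estimators, which
are also discussed in \cite{GK}, have not been considered here.

\section{Appendix}
\label{sec:appendix}

\begin{proof}[\bf Proof of Lemma \ref{lemma:binomial}]
The $A_k$ with $k>j$ partition the part of $D$ where both coordinates lie to the right of $I_j$. The
$A_k$ with $k<j$ partition the part where both lie to the left of $I_j$. The $B_k$ partition the part
where exactly one coordinate lies in $I_j$. So the cells are disjoint. Let $Y_i$ be the indicator that
observation $i$ falls in a cell and is a success. The pairs $(\Lambda_i,Y_i)$ are independent and
identically distributed. Given $\Lambda$, the $Y_i$ are therefore independent Bernoulli variables, with
parameter $p_k$ for the observations in $A_k$ and $q_k$ for those in $B_k$. The counts $N_k'$ and
$Q_k'$ are sums of the $Y_i$ over disjoint sets of indices, and these sets are determined by $\Lambda$.
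\end{proof}

From now on we assume the conditions of Theorem \ref{th:main}, take $n$ large, and write
\[
f=f_0(t_0),\qquad h_0=h(t_0,t_0),\qquad \ell=\log K,\qquad m=\lfloor K/\sqrt\ell\rfloor .
\]
Since $\ell\sim\frac13\log n$, relation (\ref{def_K}) gives
\begin{equation}
\label{scaling}
\frac{K^3}{n\ell}\to\frac3{c^3}\,.
\end{equation}
We call an index $k\ne j$ \emph{near} if $d_k\le m$, and \emph{far} otherwise. As $m/K\to0$, there are
$m$ near bins on each side of $I_j$. They have length $1/K$ and, together with $I_j$, form an interval
that shrinks to $t_0$. There are at most $K$ indices $k\ne j$, and $\log m\sim\ell$, so
\begin{equation}
\label{sums}
\sum_{d=1}^m\frac1{d+1}\sim\sum_{d=1}^m\frac d{(d+1)^2}\sim\ell,\qquad
\sum_{k\ \far}\frac1{d_k+1}\le\frac Km\,,\qquad
\sum_{k\ \far}\frac1{(d_k+1)^2}\le\frac2m\,.
\end{equation}
All $o$ and $O$ terms below are uniform in the indices $k$ under consideration.

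The first of our two remaining lemmas concerns only the success probabilities. Put
$\mu_k=p_k-s_kq_k$. This is the conditional mean, given $\Lambda$, of the expression in braces in
(\ref{estimator}).

\begin{lemma}
\label{lemma:probabilities}
We have $\sum_{k\ne j}|\mu_k-F_0(t_j)|=O(1)$. Moreover, for near $k$,
\[
K\{\mu_k-F_0(t_j)\}=\tfrac12f+o(1),\qquad q_k=\{f+o(1)\}\,d_k/K .
\]
\end{lemma}

\begin{proof}
For $k>j$, the independence of $X$ and $(T,U)$ gives $p_k=E\{F_0(T)\mid(T,U)\in A_k\}$ and
$s_kq_k=x_k-y_k$, where
\[
x_k=E\{F_0(U)\mid(T,U)\in B_k\},\qquad y_k=E\{F_0(T)\mid(T,U)\in B_k\}.
\]
For $k<j$ the same holds with $F_0(T)$ and $F_0(U)$ interchanged. In both cases $p_k$ and $x_k$ are
averages of $F_0$ over $I_k$, while $y_k$ is an average of $F_0$ over $I_j$, and
\[
\mu_k=y_k+(p_k-x_k).
\]
With $\omega_k=F_0(t_{k+1})-F_0(t_k)$, monotonicity of $F_0$ yields
$|\mu_k-F_0(t_j)|\le\omega_j+\omega_k$. The sum of these bounds is at most $K\omega_j+1=O(1)$.

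Now let $k$ be near. By (C1) and (C2), each of the three averages is taken with respect to a density
which equals $K\{1+o(1)\}$, uniformly on the bin $I_i$ concerned ($i=k$ or $i=j$). By (C3),
$F_0(t)=F_0(t_i)+\{f+o(1)\}(t-t_i)$, uniformly on that bin. Hence $p_k$ and $x_k$ are both of the form
$F_0(t_k)+\{\frac12f+o(1)\}/K$, and $y_k=F_0(t_j)+\{\frac12f+o(1)\}/K$. This gives the expansion of
$\mu_k$, and also $q_k=|F_0(t_k)-F_0(t_j)|+o(1/K)=\{f+o(1)\}\,d_k/K$.
\end{proof}

The second lemma concerns only the observation times. Put $\rho_k=a/(a+b)$ for $k>j$, and
$\rho_k=b/(a+b)$ for $k<j$.

\begin{lemma}
\label{lemma:weights}
There are sets $G_n$ of possible values of $\Lambda$, with $P\{\Lambda\notin G_n\}=o(K^{-2})$, such
that $W>0$ and the following relations hold, uniformly for $\Lambda\in G_n$.
\begin{enumerate}
\item[(i)] For near $k$: \
$\displaystyle Q_k=\{h_0+o(1)\}\frac n{K^2}$ \ and \
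$\displaystyle w_k=\frac{\rho_k+o(1)}{(d_k+1)\ell}$\,.
\item[(ii)] For far $k$: \ $w_k=O\bigl(1/(K\sqrt\ell)\bigr)$.
\item[(iii)] Whenever $w_k>0$: \
$\displaystyle\frac{K^2w_k^2}{N_k}=\frac{O(1)}{(d_k+1)^2\ell}$ \ and \
$\displaystyle\frac{K^2w_k^2}{Q_k}=\frac{O(K)}{(d_k+1)^2\ell}$\,.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C2), $EN_k=O(n/K)$ for all $k$. For near $k$, (C1) and (C2) show that $K^2EQ_k/n=h_0+o(1)$, and
that $KEN_k/n$ equals $g_1(t_0)+o(1)$ if $k>j$ and $g_2(t_0)+o(1)$ if $k<j$. Define $G_n$ by the
inequalities
\[
|N_k-EN_k|\le\frac n{K\ell}\quad\text{for all }k\ne j,\qquad
|Q_k-EQ_k|\le\frac n{K^2\ell}\quad\text{for near }k.
\]
Bernstein's inequality \cite[Appendix B]{Pollard} states that a binomial variable $V$ satisfies
\[
P\{|V-EV|>x\}\le2\exp\left\{-\frac{x^2}{2EV+2x/3}\right\},\qquad x>0.
\]
Hence $P\{\Lambda\notin G_n\}\le4K\exp\{-\gamma n/(K\ell)^2\}$ for some constant $\gamma>0$. This is
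$o(K^{-2})$, because $n/(K\ell)^2$ is of order $n^{1/3}(\log n)^{-8/3}$.

Let $\Lambda\in G_n$. The statement on $Q_k$ is immediate. The weights can be written as
\[
w_k=\frac{r_k}{(d_k+1)R}\,,\qquad\text{where}\quad
r_k^2=\frac{KN_k}n\wedge\frac{K^2Q_k}n\,,\qquad R=\sum_{k\ne j}\frac{r_k}{d_k+1}\,.
\]
Here $r_k=O(1)$ for all $k$. For near $k$ we have $r_k=a+o(1)$ if $k>j$, and $r_k=b+o(1)$ if $k<j$. By
(\ref{sums}) and $K/m=O(\sqrt\ell)$, it follows that $R\sim(a+b)\ell$. This gives $W>0$, (i) and (ii).
Part (iii) follows from $r_k^2/N_k\le K/n$ and $r_k^2/Q_k\le K^2/n$, since $K^3/(nR^2)=O(1/\ell)$ by
(\ref{scaling}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
Let $Z_n=K\{\Fn(t_j)-F_0(t_j)\}$, and let $Z$ have the $N(\frac12f,\sigma_0^2/c^2)$ distribution. As
$\alpha_n^{-1}\sim cK$, it suffices to show that
\begin{equation}
\label{goal}
E\varphi(Z_n)\to E\varphi(Z)
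\end{equation}
for bounded continuous $\varphi$, for $\varphi(z)=z$ and for $\varphi(z)=z^2$.

For each $n$ choose an arbitrary $\lambda_n\in G_n$. In steps 1 to 3 we work conditionally on
$\Lambda=\lambda_n$, so that $w_k$, $N_k$ and $Q_k$ are constants. Since the weights sum to one,
$Z_n=\beta_n+S_n+S_n'$, where
\begin{gather*}
\beta_n=K\sum_{k\ne j}w_k\{\mu_k-F_0(t_j)\},\qquad
S_n=-K\sum_{k\ \near}s_kw_k\left\{\frac{Q_k'}{Q_k}-q_k\right\},\\
S_n'=K\sum_{k\ne j}w_k\left\{\frac{N_k'}{N_k}-p_k\right\}
-K\sum_{k\ \far}s_kw_k\left\{\frac{Q_k'}{Q_k}-q_k\right\}.
\end{gather*}
By Lemma \ref{lemma:binomial}, the terms of $S_n$ and $S_n'$ are all independent and have mean zero.

\medskip\noindent
{\it Step 1: the mean.} By Lemma \ref{lemma:weights}(ii), the far indices have total weight
$O(\ell^{-1/2})$, so the total weight of the near indices tends to one. Lemmas
\ref{lemma:probabilities} and \ref{lemma:weights}(ii) therefore give
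\[
\beta_n=\{\tfrac12f+o(1)\}\sum_{k\ \near}w_k+O(\ell^{-1/2})\sum_{k\ \far}|\mu_k-F_0(t_j)|
\to\tfrac12f .
\]

\noindent
{\it Step 2: the variance.} By Lemma \ref{lemma:weights}(iii) and (\ref{sums}),
\[
\var S_n'\le\sum_{k\ne j}\frac{O(1)}{(d_k+1)^2\ell}+\sum_{k\ \far}\frac{O(K)}{(d_k+1)^2\ell}
=O\left(\frac1\ell+\frac K{m\ell}\right)\to0 .
\]
By Lemmas \ref{lemma:probabilities} and \ref{lemma:weights}(i), together with $m/K\to0$ and
(\ref{scaling}), the term of $S_n$ with index $k$ has variance
\begin{equation}
\label{v_k}
v_k=\frac{K^2w_k^2\,q_k(1-q_k)}{Q_k}
=\left\{\frac{3f\rho_k^2}{c^3h_0}+o(1)\right\}\frac{d_k}{(d_k+1)^2\ell}\,.
\end{equation}
Summing over the near indices on both sides of $j$ and using (\ref{sums}), we obtain
\[
\var S_n\to\frac{3f(a^2+b^2)}{c^3h_0(a+b)^2}=\frac{\sigma_0^2}{c^2}>0 .
\]

\noindent
{\it Step 3: normality.} Write $S_n$ as a sum of independent centered variables, one for each
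observation in a near cell $B_k$. The variables belonging to $B_k$ have total variance $v_k$. Each of
them is bounded in absolute value by $Kw_k/Q_k$, which is $O(1/(d_k+1))$ by Lemma
\ref{lemma:weights}(i) and (\ref{scaling}). By (\ref{v_k}), the sum of all third absolute moments is
thus at most
\[
\sum_{k\ \near}\frac{Kw_k}{Q_k}\,v_k=O\Bigl(\frac1\ell\Bigr)\sum_{k\ \near}\frac1{(d_k+1)^2}\to0 .
\]
Lyapunov's theorem \cite[Theorem 27.3]{Billingsley} says that the row sums of an array of independent
centered variables are asymptotically $N(0,\tau^2)$ if their variances tend to $\tau^2>0$ and the sums
of the third absolute moments tend to zero. So $S_n\toD N(0,\sigma_0^2/c^2)$. By steps 1 and 2, it
follows that conditionally $Z_n\toD Z$, and that the conditional mean $\beta_n$ and the conditional
variance $\var S_n+\var S_n'$ of $Z_n$ converge to those of $Z$.

\medskip\noindent
{\it Step 4: removing the conditioning.} For each $\varphi$ in (\ref{goal}) we have shown that
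$E\{\varphi(Z_n)\mid\Lambda=\lambda_n\}\to E\varphi(Z)$, whatever the choice of $\lambda_n$ in the
finite set $G_n$. The convergence is therefore uniform over $G_n$. Since $|Z_n|\le2K$ always,
\[
|E\varphi(Z_n)-E\varphi(Z)|\le
\max_{\lambda\in G_n}\bigl|E\{\varphi(Z_n)\mid\Lambda=\lambda\}-E\varphi(Z)\bigr|
+O(K^2)\,P\{\Lambda\notin G_n\}\to0 .
\]
This proves (\ref{goal}), and hence both parts of the theorem.
\end{proof}

\end{document}
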